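\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Best constants for Wigner distributions]{Best constants in the integral bounds for Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Nicola found the exponents for which the cross-Wigner distribution maps $M^{p_1,q_1}(\R^d)\times M^{p_2,q_2}(\R^d)$ into $M^{p,q}(\R^{2d})$. We study the norm $C_d$ of this map for Gaussian windows. For all admissible exponents in $(0,\infty]$ we give an explicit $K$ such that $C_d\leq K^d$ and $C_d^{1/d}\to K$. The bound $K^d$ is the exact constant, in every dimension and in the whole range, for the Wigner distribution $W(f,f)$ and for vector-valued signals. For two scalar signals it is exact in a large region. Elsewhere Gaussians can miss the norm by an exponential factor. For the spaces $M^{p_1}\times M^{p_2}$ we determine when this happens and, off the critical line, we show that $C_d/K^d$ then converges to a quotient of Gamma functions.
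\end{abstract}

\maketitle

\section{Introduction}

The phase-space description of quantum states due to Wigner, which Ville carried over to signals, rests on the sesquilinear map
\[
W(f_1,f_2)(x,\xi)=\int_{\R^d}f_1(x+\tfrac t2)\overline{f_2(x-\tfrac t2)}e^{-2\pi i\xi t}\,dt .
\]
Its size in Lebesgue spaces is governed by Lieb's inequalities \cite{Lieb}, whose best constants are attained by Gaussians. Finer information is given by modulation space norms. Let $V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi i\xi t}dt$ be the short-time Fourier transform. As we are interested in constants, we fix the $L^2$-normalized windows
\[
\f(t)=2^{d/4}e^{-\pi t^2},\qquad \Phi(x,\xi)=W(\f,\f)(x,\xi)=2^de^{-2\pi(x^2+\xi^2)},
\]
and set $\|f\|_{M^{p,q}(\R^d)}=\|V_\f f\|_{L^{p,q}}$ and $\|F\|_{M^{p,q}(\R^{2d})}=\|V_\Phi F\|_{L^{p,q}}$. Our subject is the smallest constant $C_d$ in
\begin{equation}\label{main}
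\|W(f_1,f_2)\|_{M^{p,q}}\leq C_d\|f_1\|_{M^{p_1,q_1}}\|f_2\|_{M^{p_2,q_2}}.
\end{equation}

Put
\[
\alpha_i=\frac1{p_i}-\frac1q,\qquad \beta_i=\frac1{q_i}-\frac1q,\qquad \gamma=\frac1p-\frac1q,
\]
\[
\sigma=\frac1{p_1}+\frac1{p_2}-\frac1p-\frac1q,\qquad \rho=\frac1{q_1}+\frac1{q_2}-\frac1p-\frac1q,
\]
so that $\sigma=\alpha_1+\alpha_2-\gamma$ and $\rho=\beta_1+\beta_2-\gamma$. After the sufficient conditions of Toft \cite{Toft}, Cordero and Nicola \cite[Theorem 1.1]{CN} proved, for exponents in $[1,\infty]$, that $C_d<\infty$ if and only if
\begin{equation}\label{adm}
\alpha_1,\alpha_2,\beta_1,\beta_2\geq0,\qquad \sigma,\rho\geq0 .
\end{equation}
Cordero \cite{Cordero} extended this to $(0,\infty]$. Guo, Chen, Fan and Zhao \cite{GCFZ} characterized the weighted estimates, for all $\tau$-Wigner distributions, by discrete convolution inequalities. These results decide when $C_d$ is finite. To our knowledge its value is known only in special cases that follow directly from the inequalities of Lieb, Carlen \cite{Carlen} or Beckner \cite{Beckner}, such as $p=q$, $p_i=q_i$.

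The answer involves an elementary maximization. For $a_i,b_i>0$ let
\[
\Psi(a,b)=\frac{a_1^{\alpha_1}a_2^{\alpha_2}\,b_1^{\beta_1}b_2^{\beta_2}}{(a_1+a_2)^\gamma(b_1+b_2)^\gamma},\qquad
S=\sup_{\substack{a_1+b_1\leq1\\ a_2+b_2\leq1}}\Psi,\qquad S_*=\sup_{\substack{a_1+b_1=1\\ a_2+b_2=1}}\Psi .
\]
Under \eqref{adm} we have $S_*\leq S\leq2^{\sigma+\rho}$. Define
\[
K=\omega\sqrt S,\qquad \omega=\frac{\big(p_1^{1/p_1}q_1^{1/q_1}p_2^{1/p_2}q_2^{1/q_2}\big)^{1/2}}{p^{1/p}q^{1/q}},\qquad \mu_r=\Gamma\Big(1+\frac r2\Big)^{1/r},
\]
with $\mu_\infty=\infty$.

\begin{theorem}\label{T1}
Let $p_i,q_i,p,q\in(0,\infty]$ satisfy \eqref{adm}.

{\rm(i)} $C_d\leq K^d$ for every $d$, and $\lim_{d\to\infty}C_d^{1/d}=K$.

{\rm(ii)} If $S=S_*$, then $C_d=K^d$ for every $d$. This is the case if, for each $i=1,2$,
\begin{equation}\label{bal}
\min\{p_i,q_i\}\leq p\qquad\text{or}\qquad \frac2{\max\{p_i,q_i\}}\geq\frac1p+\frac1q ,
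\end{equation}
in particular whenever $p\geq q$.

{\rm(iii)} If $S>S_*$ and $m=\max\{p_1,q_1,p_2,q_2\}<\infty$, then $C_d\geq(\mu_p/\mu_m)K^d$ for every $d$.

{\rm(iv)} For $\ell^2$-valued signals the best constant in \eqref{main} is $K^d$ for every $d$.
\end{theorem}

In (iv), $f_i=(f_{i,k})_k$, $W(f_1,f_2)=(W(f_{1,k},f_{2,l}))_{k,l}$, and the moduli of the short-time Fourier transforms are replaced by $\ell^2$ norms. For a single signal the solution is complete.

\begin{corollary}\label{C1}
Let $(p_1,q_1)=(p_2,q_2)$ and assume \eqref{adm}. The best constant in $\|W(f,f)\|_{M^{p,q}}\leq C\|f\|^2_{M^{p_1,q_1}}$ is $K^d$, where
\[
K=2^{\frac1q-\frac1p}\,\frac{p_1^{1/p_1}q_1^{1/q_1}}{p^{1/p}q^{1/q}}\Big(\frac{\sigma^\sigma\rho^\rho}{(\sigma+\rho)^{\sigma+\rho}}\Big)^{1/2}.
\]
If $\sigma,\rho>0$, equality holds exactly for the multiples of time-frequency shifts of $e^{-\pi(\sigma/\rho)t^2}$.
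\end{corollary}

One might expect Gaussians to give $C_d$ in all cases. Our second theorem shows that they do not, and finds the true asymptotics. A generalized Gaussian is a function in $L^2$ which is the exponential of a complex quadratic polynomial.

\begin{theorem}\label{T2}
Assume \eqref{adm}, with $p_1=q_1\geq p_2=q_2$.

{\rm(i)} If $2/p_1\geq1/p+1/q$, then $K=2^{-\alpha_1-\alpha_2}\omega$, and $C_d=K^d$ is attained at $f_1=f_2=\f$.

{\rm(ii)} If $2/p_1<1/p+1/q$, then $K=2^{-\sigma}\omega\,\alpha_1^{\alpha_1}(\gamma-\alpha_1)^{\gamma-\alpha_1}\gamma^{-\gamma}$. There is $\delta<1$, independent of $d$, such that all pairs of generalized Gaussians satisfy \eqref{main} with the constant $(\delta K)^d$.

{\rm(iii)} If $2/p_1<1/p+1/q<1/p_1+1/p_2$, then
\[
\lim_{d\to\infty}\frac{C_d}{K^d}=\frac{\mu_p}{\mu_{p_1}}=\frac{\Gamma(1+p/2)^{1/p}}{\Gamma(1+p_1/2)^{1/p_1}} .
\]
\end{theorem}

For example, the norm of $W:M^4\times M^1\to M^{1,\infty}$ is asymptotic to $2^{-5/4}\sqrt\pi\,(27/128)^{d/4}$, whereas $f_1=f_2=\f$ gives only $(16/128)^{d/4}$.

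The upper bound in Theorem \ref{T1} combines the sharp Young inequality with subharmonicity. The lower bounds use Gaussian randomization in the manner of Marcinkiewicz and Zygmund \cite{MZ}. Theorem \ref{T2}(iii) says that these random signals are asymptotically optimal; its proof relies on a decomposition of the Gaussian measure due to Klartag \cite{Klartag}.

Two questions remain open when $S>S_*$. We do not find the exact value of $C_d$ in a fixed dimension, and we do not compute $\lim C_d/K^d$ when $\sigma=0$ or some $p_i\neq q_i$.

Section 2 collects the tools. Section 3 proves Theorem \ref{T1} and Corollary \ref{C1}, and Section 4 proves Theorem \ref{T2}. Section 5 treats the ambiguity function and Weyl operators.

\medskip
\textbf{Notation.} We use $0^0=\infty^{1/\infty}=1$ and identify $(x,\xi)\in\R^{2d}$ with $z=x+i\xi\in\C^d$. In any dimension, $T_yu=u(\cdot-y)$ and $g_a=e^{-\pi a|\cdot|^2}$. In $L^{r,s}$ the inner norm is the $L^r$ norm in the first variable.

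\section{Preliminaries}

\subsection{Modulation spaces}
Let $\cE_a$ be the set of bounded functions $|F|g_a$ with $F$ entire on $\C^d$. It is translation invariant, and $\cE_a\cE_b\subset\cE_{a+b}$. Every $M^{p,q}$ is contained in $M^\infty$ \cite{GS}, and by the Bargmann transform the functions $|V_\f f|$, $f\in M^\infty$, are exactly the elements of $\cE_{1/2}$; see \cite[Section 3.4]{Gro} and \cite{ST}.

It is convenient to rescale the norms. On $\R^n$ put $[u]_r=r^{n/(2r)}\|u\|_r$, so that $[g_a]_r=a^{-n/(2r)}$. On $\R^{2d}$ put $[u]_{r,s}=r^{d/(2r)}s^{d/(2s)}\|u\|_{L^{r,s}}$. For $u_1,u_2\geq0$ set
\[
N(u_1,u_2)=\big[\,\zeta\mapsto[u_1(\cdot+\zeta)u_2]_p\,\big]_q,\qquad R(u_1,u_2)=\frac{N(u_1,u_2)}{[u_1]_{p_1,q_1}[u_2]_{p_2,q_2}} .
\]
The functional $N$ is symmetric and invariant under translation of either argument. With $u_i=|V_\f f_i|$ and $\tilde\zeta=(\zeta_2,-\zeta_1)$, \cite[Lemma 14.5.1]{Gro} gives
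\[
|V_\Phi W(f_1,f_2)(z,\zeta)|=u_1(z-\tilde\zeta/2)\,u_2(z+\tilde\zeta/2).
\]
Therefore
\begin{equation}\label{red}
C_d=\omega^d\sup\{R(u_1,u_2):\ 0\neq u_i\in\cE_{1/2}\cap L^{p_i,q_i}\}.
\end{equation}

\subsection{Time-frequency tools}
For positive definite quadratic forms on $\R^{2d}$, completing squares gives
\begin{equation}\label{gauss}
\begin{aligned}
N(e^{-\pi Q_1},e^{-\pi Q_2})^2&=\det(Q_1+Q_2)^{-\gamma}(\det Q_1\det Q_2)^{-1/q},\\
[e^{-\pi Q}]_{r,s}^2&=(\det Q')^{-1/r}(\det Q'')^{-1/s},
\end{aligned}
\end{equation}
where $Q'$ is the $xx$ block of $Q$ and $Q''$ is its Schur complement. In particular
\begin{equation}\label{psi}
R(g_{a_1}\otimes g_{b_1},g_{a_2}\otimes g_{b_2})=\Psi(a,b)^{d/2}.
\end{equation}
If $f$ is a generalized Gaussian, then $|V_\f f|$ is a multiple of a translate of $e^{-\pi Q}$, where $Q-|z|^2/2$ is the real part of a holomorphic quadratic form. Thus
\begin{equation}\label{pure}
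Q(z)+Q(iz)=|z|^2,\qquad \tr Q=d .
\end{equation}
For $f=g_\lambda$ one gets a multiple of $g_a\otimes g_b$ with $a+b=1$ and $a/b=\lambda$.

We use the sharp Young inequality in the following form.

\begin{lemma}\label{young}
Let $p\leq q$, $\theta_i,\vartheta_i\geq0$, $\theta_1+\theta_2=\vartheta_1+\vartheta_2=1$, and let $1/r_i=1/q+\gamma\theta_i$, $1/s_i=1/q+\gamma\vartheta_i$. For all $u_1,u_2\geq0$ on $\R^{2d}$,
\[
N(u_1,u_2)\leq\prod_{i=1}^2\big(\theta_i^{\theta_i}\vartheta_i^{\vartheta_i}\big)^{\gamma d/2}[u_i]_{r_i,s_i}.
\]
Equality holds for $u_i=g_{a_i}\otimes g_{b_i}$ if $a_i/(a_1+a_2)=\theta_i$ and $b_i/(b_1+b_2)=\vartheta_i$.
\end{lemma}

\begin{proof}
For $p=q$ this is Fubini's theorem, so let $p<q$. The best constant in Young's convolution inequality is the supremum over pairs $g_{a_1},g_{a_2}$ \cite{Beckner,BL}. Apply this to $p$-th powers, with the exponents $r_1/p,r_2/p,q/p$, and use
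\begin{equation}\label{amgm}
a_1+a_2\geq(a_1/\theta_1)^{\theta_1}(a_2/\theta_2)^{\theta_2},
\end{equation}
which is an equality for $\theta_i=a_i/(a_1+a_2)$. For functions on $\R^d$ we obtain
\begin{equation}\label{young1}
N(v_1,v_2)\leq(\theta_1^{\theta_1}\theta_2^{\theta_2})^{\gamma d/2}[v_1]_{r_1}[v_2]_{r_2},
\end{equation}
with equality for these Gaussians. On $\R^{2d}$, Minkowski's inequality bounds the norm $L^q_{\zeta_2}L^q_{\zeta_1}L^p_\xi L^p_x$ by $L^q_{\zeta_2}L^p_\xi L^q_{\zeta_1}L^p_x$. Now use \eqref{young1} in $(x,\zeta_1)$ and then in $(\xi,\zeta_2)$.
\end{proof}

Let $h_t=t^{-d/2}g_{1/t}$ on $\R^d$, and let $h_0$ be the Dirac mass. For $u\geq0$ in a Lebesgue space on $\R^d$, respectively $\R^{2d}$, consider the geometric means
\[
G_tu=\exp(h_t*\log u),\qquad G_{t,t'}u=\exp\big((h_t\otimes h_{t'})*\log u\big).
\]
These operators form semigroups, are monotone, preserve products, and commute with translations.

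\begin{lemma}\label{geo}
Let $\delta=1/r-1/\tilde r\geq0$ and $\delta'=1/s-1/\tilde s\geq0$.

{\rm(a)} If $\delta=at$ and $\delta'=bt'$ with $a,b,t,t'\geq0$, then for all $u\geq0$
\[
[G_{t,t'}u]_{\tilde r,\tilde s}\leq\big((a/e)^\delta(b/e)^{\delta'}\big)^{d/2}[u]_{r,s}.
\]

{\rm(b)} If $u\in\cE_{1/2}$, then $u\leq e^{dt/2}G_{t,t}u$. The inequality is strict everywhere if $t>0$ and $u\not\equiv0$ has a zero.

{\rm(c)} If $u\in\cE_{1/2}$, then $[u]_{\tilde r,\tilde s}\leq\big(\sup_{a+b\leq1}a^\delta b^{\delta'}\big)^{d/2}[u]_{r,s}$.
\end{lemma}

For $r=s$ and $\tilde r=\tilde s$, part (c) is Carlen's inequality \cite{Carlen}, with equality at $g_{1/2}$. The role of logarithmic subharmonicity in such inequalities is studied in \cite{GKL}.

\begin{proof}
(a) We first show that on $\R^d$
\begin{equation}\label{geo1}
[G_tv]_{\tilde r}\leq(a/e)^{\delta d/2}[v]_r .
\end{equation}
Jensen's inequality gives $G_tv\leq(h_t*v^\eps)^{1/\eps}$ for $\eps>0$, which settles the case $\delta=0$. Let $\delta>0$ and $\eps<r$. Apply \eqref{young1} with $(\eps,\tilde r,r)$ in place of $(p,q,r_1)$ and with $v_2=g_{1/(\eps t)}$. It shows that $[(h_t*v^\eps)^{1/\eps}]_{\tilde r}/[v]_r$ is largest at $v=g_c$, $c=a/(1-\eps/r)$. Since
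\[
(h_t*g_c^\eps)^{1/\eps}=(1+\eps ct)^{-d/(2\eps)}g_{c/(1+\eps ct)},
\]
we get \eqref{geo1} as $\eps\to0$.

Now let $U(\xi)=[u(\cdot,\xi)]_r$. H\"older's inequality for geometric means gives $[G_{0,t'}u(\cdot,\xi)]_r\leq G_{t'}U(\xi)$. Write $G_{t,t'}=G_{t,0}G_{0,t'}$, and apply \eqref{geo1} first in $x$ and then to $U$.

(b) Let $u=|F|g_{1/2}$. Convolution with $h_t\otimes h_t$ adds $dt/\pi$ to $|z|^2$. It does not decrease the subharmonic function $\log|F|$, and it increases it strictly unless $\log|F|$ is harmonic.

(c) If $t=\delta+\delta'>0$, combine (b) with (a) for $t'=t$, $a=\delta/t$, $b=\delta'/t$. The case $t=0$ is trivial.
\end{proof}

\section{Main Result}

We treat the two directions of Theorem \ref{T1} in turn. Condition \eqref{adm} is assumed throughout.

\begin{theorem}[\bf Upper Bound]\label{upper}
For $u_1,u_2\in\cE_{1/2}$,
\[
N(u_1,u_2)\leq S^{d/2}[u_1]_{p_1,q_1}[u_2]_{p_2,q_2}.
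\]
\end{theorem}

\begin{proof}
\emph{Case $p\leq q$.} For $\theta,\vartheta$ as in Lemma \ref{young} let
\[
\Psi_{\theta,\vartheta}(a,b)=\prod_{i=1}^2\big(\theta_i^{\theta_i}\vartheta_i^{\vartheta_i}\big)^\gamma a_i^{\alpha_i-\gamma\theta_i}b_i^{\beta_i-\gamma\vartheta_i}.
\]
By \eqref{amgm}, $\Psi=\min_{\theta,\vartheta}\Psi_{\theta,\vartheta}$. The function $\log\Psi_{\theta,\vartheta}$ is continuous and convex in $(\theta_1,\vartheta_1)\in[0,1]^2$. It is affine in the variables $\log a_i,\log b_i$, in which the constraints $a_i+b_i\leq1$ define a convex set. The minimax theorem \cite{Sion} therefore provides $\theta,\vartheta$ such that
\[
\sup_{a_i+b_i\leq1}\Psi_{\theta,\vartheta}=S<\infty .
\]
Finiteness forces the exponents $\alpha_i-\gamma\theta_i=1/p_i-1/r_i$ and $\beta_i-\gamma\vartheta_i=1/q_i-1/s_i$ to be nonnegative. Lemma \ref{young}, followed by Lemma \ref{geo}(c) for each factor, gives the estimate with the constant $(\sup\Psi_{\theta,\vartheta})^{d/2}=S^{d/2}$.

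\emph{Case $p>q$.} Now $\gamma<0$, so $\Psi$ extends continuously to $a_i,b_i\geq0$ and is nondecreasing in each variable. Choose a maximum point with $a_i+b_i=1$. At this point $a=a_1+a_2$ and $b=b_1+b_2$ are positive, $a_i=0$ is possible only if $\alpha_i=0$, and $b_i=0$ only if $\beta_i=0$. Reading $0/0$ as $0$, put
\[
\tau=\frac{|\gamma|}a,\qquad\tau'=\frac{|\gamma|}b,\qquad t_i=\max\Big\{\frac{\alpha_i}{a_i}+\tau,\ \frac{\beta_i}{b_i}+\tau'\Big\}.
\]
The two entries are $\partial_{a_i}\log\Psi$ and $\partial_{b_i}\log\Psi$. By maximality along $a_i+b_i=1$, the first equals $t_i$ if $a_i>0$, and the second equals $t_i$ if $b_i>0$. Hence
\begin{equation}\label{kkt}
t_i\geq\max\{\tau,\tau'\},\qquad a_i(t_i-\tau)=\alpha_i,\qquad b_i(t_i-\tau')=\beta_i .
\end{equation}
Let $v_i=G_{t_i-\tau,t_i-\tau'}u_i$. By Lemma \ref{geo}(b),
\[
u_1(\cdot+\zeta)u_2\leq e^{d(t_1+t_2)/2}\,G_{\tau,\tau'}\big(v_1(\cdot+\zeta)v_2\big).
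\]
Since $a\tau=b\tau'=1/q-1/p$, Lemma \ref{geo}(a) for fixed $\zeta$ and Fubini's theorem give
\[
N(u_1,u_2)\leq e^{d(t_1+t_2)/2}\,(ab/e^2)^{|\gamma|d/2}\,[v_1]_q[v_2]_q .
\]
The same lemma and \eqref{kkt} give
\[
[v_i]_q\leq\big((a_i/e)^{\alpha_i}(b_i/e)^{\beta_i}\big)^{d/2}[u_i]_{p_i,q_i}.
\]
Adding the equations in \eqref{kkt} yields $t_1+t_2=2|\gamma|+\sum_i(\alpha_i+\beta_i)$. So the powers of $e$ cancel, and the remaining constant is $\Psi^{d/2}=S^{d/2}$.
\end{proof}

\begin{remark}\label{rem}
The proof uses only that $u_i$ is bounded and satisfies the inequality in Lemma \ref{geo}(b). This has two consequences.

(i) The theorem holds for $\ell^2$-valued signals. Indeed, $u_i$ is then the supremum of $|V_\f\sum_kc_kf_{i,k}|$ over finitely supported unit vectors $c$. It is bounded by Lemma \ref{geo}(c), and inherits (b) by monotonicity.

(ii) Let $v_s=(1+|z|^2)^{s/2}$, $s\geq0$. Since $\log v_s$ is subharmonic, the theorem applies to $v_su_i$. From $v_s(\zeta)\leq2^{s/2}v_s(z+\zeta)v_s(z)$ we obtain the weighted estimate of \cite{CN} with an explicit constant:
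\[
\|W(f_1,f_2)\|_{M^{p,q}_{1\otimes v_s}}\leq2^{s/2}K^d\|f_1\|_{M^{p_1,q_1}_{v_s}}\|f_2\|_{M^{p_2,q_2}_{v_s}} .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
All the upper bounds follow from \eqref{red}, Theorem \ref{upper} and Remark \ref{rem}(i).

\emph{Part} (ii). Testing on dilated Gaussians gives $C_d\geq\omega^dS_*^{d/2}$, by \eqref{psi}. It remains to derive $S=S_*$ from \eqref{bal}. For $\gamma\leq0$ this follows from the monotonicity of $\Psi$. Let $\gamma>0$ and $\eps>0$. As $\Psi$ is bounded, $\Psi_\eps=(a_1a_2b_1b_2)^\eps\Psi$ attains its supremum under the constraints $a_i+b_i\leq1$. It is homogeneous of positive degree, so $a_k+b_k=1$ for some $k$ at a maximum point. Suppose that $a_j+b_j<1$ for the other index $j$. Differentiating, we find
\[
\alpha_j+\eps=\frac{\gamma a_j}{a_1+a_2},\qquad\beta_j+\eps=\frac{\gamma b_j}{b_1+b_2}.
\]
Since $a_j<a_k$ or $b_j<b_k$, this gives $\max\{\alpha_j,\beta_j\}<\gamma$ and $\min\{\alpha_j,\beta_j\}<\gamma/2$, contrary to \eqref{bal}. Thus $\sup\Psi_\eps\leq S_*$, and we let $\eps\to0$.

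\emph{Part} (iv). Given $a,b>0$ with $c=1-a-b\geq0$, put
\[
F_k(z)=e^{\pi(b-a)z\cdot z/2}\,\frac{(\pi c)^{|k|/2}z^k}{\sqrt{k!}},\qquad k\in\mathbb N_0^d .
\]
Then $(\sum_k|F_k|^2)^{1/2}g_{1/2}=g_a\otimes g_b$. So every pair in \eqref{psi} with $a_i+b_i\leq1$ comes from $\ell^2$-valued signals.

\emph{Part} (iii). Here \eqref{bal} fails, so $p<m\leq q$. Since $\Psi$ is homogeneous of degree $\sigma+\rho\geq0$, it suffices to consider points where one constraint is an equality, say $a_2+b_2=1$. Let $\phi_i=g_{a_i}\otimes g_{b_i}$; then $\phi_2\in\cE_{1/2}$. Take the functions $F_k$ associated with $(a_1,b_1)$ and independent standard complex Gaussian variables $\chi_k$ on a probability space $\Omega$. Set
\[
u_1=\Big|\sum_k\chi_kF_k\Big|\,g_{1/2}.
\]
Since $\phi_1\in L^2$, the series converges almost surely in the Fock space, and $u_1\in\cE_{1/2}$. For each $z$ we have $\|u_1(z)\|_{L^r(\Omega)}=\mu_r\phi_1(z)$. Minkowski's inequality, used on both ends, gives
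\begin{align*}
\mu_pN(\phi_1,\phi_2)\leq\|N(u_1,\phi_2)\|_{L^p(\Omega)}
&\leq\omega^{-d}C_d\,\big\|[u_1]_{p_1,q_1}\big\|_{L^m(\Omega)}[\phi_2]_{p_2,q_2}\\
&\leq\omega^{-d}C_d\,\mu_m[\phi_1]_{p_1,q_1}[\phi_2]_{p_2,q_2}.
\end{align*}
Now use \eqref{psi} and take the supremum.

\emph{Part} (i). If all $p_i,q_i$ are finite, the limit follows from (ii) and (iii). Otherwise replace the infinite ones by a large finite $n$. This preserves \eqref{adm}, and by Lemma \ref{geo}(c) it does not increase $R$. Hence $\liminf C_d^{1/d}\geq\omega\sqrt{S_n}$, where $S_n$ is the new value of $S$. Finally, $S_n\uparrow S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\bar a=(a_1+a_2)/2$ and $\bar b=(b_1+b_2)/2$. Then $\Psi\leq4^{-\gamma}\bar a^\sigma\bar b^\rho$, with equality if $a_1=a_2$ and $b_1=b_2$. This gives the value of $K$, and shows that $K^d$ is approached by $f_1=f_2=g_\lambda$.

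Let $\sigma,\rho>0$ and let $f\neq0$ be extremal. Then $p_1,q_1<\infty$, so $u=|V_\f f|=|F|g_{1/2}$ vanishes at infinity. In both cases, the proof of Theorem \ref{upper} shows that
\[
N(u,u)\leq N(\tilde u_1,\tilde u_2)\leq S^{d/2}[u]^2_{p_1,q_1},
\]
with the continuous functions $\tilde u_i=e^{dt_i/2}G_{t_i,t_i}u$ and with $t_1+t_2=\sigma+\rho>0$. Any suprema occurring in $N(u,u)$ are attained. So if $u$ had a zero, the first inequality would be strict by Lemma \ref{geo}(b).

Therefore $F=e^P$ with $\operatorname{Re}P\leq\pi|z|^2/2+C$, and $P$ is a polynomial of degree at most two. Thus $u$ is a multiple of a translate of $e^{-\pi Q}$, with $Q>0$ and $\tr Q=d$. By \eqref{gauss},
\[
R(u,u)^2=4^{-\gamma d}(\det Q')^\sigma(\det Q'')^\rho .
\]
We have $\tr Q'+\tr Q''\leq d$, with equality only if $Q$ is block diagonal. By the arithmetic-geometric mean inequality, $R(u,u)^2=S^d$ if and only if $Q=(\sigma x^2+\rho\xi^2)/(\sigma+\rho)$. Since $|F|$ determines $F$ up to a constant factor, $f$ is as stated, and the converse follows too.
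\end{proof}

\section{The best constant in high dimension}

In this section $p_1=q_1\geq p_2=q_2$. We begin with the elementary parts of Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}, (i) and (ii)]
(i) We must show that $\Psi\leq4^{-\alpha_1-\alpha_2}$, which is its value at $a_i=b_i=1/2$. Note that $a_ib_i\leq1/4$. If $\gamma<0$, use $(a_1+a_2)(b_1+b_2)\leq1$. If $\gamma\geq0$, use $\Psi\leq4^{-\gamma}\prod_i(a_ib_i)^{\alpha_i-\gamma/2}$ and $\alpha_2\geq\alpha_1\geq\gamma/2$.

(ii) Now $0\leq\alpha_1<\gamma/2$. The function $\psi(\lambda)=\lambda^{\alpha_1}(1+\lambda)^{-\gamma}$ has its maximum at
\[
\lambda_*=\frac{\alpha_1}{\gamma-\alpha_1}<1
\]
and is strictly decreasing afterwards. Since $\Psi=(a_2b_2)^\sigma\psi(a_1/a_2)\psi(b_1/b_2)$, we have $S=4^{-\sigma}\psi(\lambda_*)^2$, which gives $K$. For $\lambda_*>0$ the supremum is attained at $a_1=b_1=\lambda_*/2$, $a_2=b_2=1/2$.

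For generalized Gaussians, \eqref{gauss} gives $R^2=(\det Q_2)^\sigma\prod_{j=1}^{2d}\psi(\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $Q_2^{-1}Q_1$. By \eqref{pure}, $\det Q_2\leq4^{-d}$, and $Q_1-Q_2$ changes sign under $z\mapsto iz$. Its negative index is therefore at most $d$, so at least $d$ of the $\lambda_j$ are $\geq1$. Hence $R^2\leq S^d(\psi(1)/\psi(\lambda_*))^d$.
\end{proof}

For (iii) we show that, in high dimension, H\"older's inequality between $L^p$ and $L^r$ improves by the factor $\mu_p/\mu_r$ on functions of the form $|F|g_c$, $c>0$. We then carry this gain into Young's inequality.

\subsection{A gain in H\"older's inequality}
Let $\nu_\tau$ be the probability measure $\tau^{-d}g_{1/\tau}\,dz$ on $\C^d$, and $\nu=\nu_1$. We use the following result of Klartag \cite[Theorem 3.3]{Klartag}.

\smallskip
\emph{Let $F$ be entire on $\C^d$, with $F(0)=0$ and with $0$ a regular value. Then $\nu=\E\,\mathfrak m$ for a random probability measure $\mathfrak m$ which, almost surely, is a circularly symmetric Gaussian (possibly a point mass) on a complex affine line, centered at a zero of $F$.}

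\begin{lemma}\label{zero}
Let $0<p<r<\infty$ and $\tau>0$. If $F$ is entire on $\C^d$ and $F(0)=0$, then $\|F\|_{L^p(\nu_\tau)}\leq(\mu_p/\mu_r)\|F\|_{L^r(\nu_\tau)}$.
\end{lemma}

\begin{proof}
By scaling, the value of $\tau$ is irrelevant. First let $d=1$ and $\tau=\pi$, so that $\int|z|^nd\nu_\pi=\mu_n^n$. Write $\E_n$ for integration against the probability measure $\mu_n^{-n}|z|^nd\nu_\pi$. Let $M(|z|)$ be the $L^p$ mean of the entire function $F(z)/z$ over the circle of radius $|z|$. It is nondecreasing, and so is $|z|^{r-p}$. By the inequalities of Chebyshev and H\"older,
\[
\mu_p^{-p}\|F\|_p^p=\E_pM^p\leq\E_rM^p\leq(\E_rM^r)^{p/r}\leq\mu_r^{-p}\|F\|_r^p .
\]

For general $d$, take $\tau=1$. By density we may assume that $F$ is a nonconstant polynomial. By Sard's theorem and the open mapping theorem, there are points $y\to0$ for which $F(y)$ is a regular value. Approximating $F$ by $F(\cdot+y)-F(y)$, we may assume that $0$ is a regular value. Klartag's decomposition, the case $d=1$ and Jensen's inequality now give
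\[
\|F\|^p_{L^p(\nu)}=\E\|F\|^p_{L^p(\mathfrak m)}\leq(\mu_p/\mu_r)^p\,\E\|F\|^p_{L^r(\mathfrak m)}\leq(\mu_p/\mu_r)^p\|F\|^p_{L^r(\nu)}.\qedhere
\]
\end{proof}

For $0<p<r<\infty$ and $c>0$, let $\kappa_d(p,r,c)\leq1$ be the smallest constant such that
\[
\|w\|_{L^p(\nu)}\leq\kappa_d(p,r,c)\|w\|_{L^r(\nu)}\qquad\text{for all } w=|F|g_c,\ F\text{ entire on }\C^d .
\]
It is nonincreasing in $r$.

\begin{lemma}\label{gain}
$\limsup_{d\to\infty}\kappa_d(p,r,c)\leq\mu_p/\mu_r$, uniformly for $c$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $s\in(p,r)$ and $\kappa>\mu_p/\mu_s$. Apply Lemma \ref{zero} to $F-F(0)$, and use the inequality $|X+Y|^n\leq(1+\eta)|X|^n+C_{\eta,n}|Y|^n$ for $n=p,s$ and small $\eta$. For every entire $F$ we obtain
\begin{equation}\label{err}
\|F\|^p_{L^p(\nu_\eps)}\leq\kappa^p\|F\|^p_{L^s(\nu_\eps)}+C|F(0)|^p,
\end{equation}
with $C$ independent of $d$ and $\eps$. Take $\eps=d^{-2/3}$, so that $d\eps\to\infty$ and $d\eps^2\to0$. All errors below are uniform in $w$ and $y$, and locally uniform in $c$.

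For each $y$ we can write $w(y+z)=|F_y(z)|g_c(z)$ with $F_y$ entire and $|F_y(0)|=w(y)$. For $n=p,s$ and $\eps_n=\eps/(1-nc\eps)$,
\[
\|F_y\|_{L^n(\nu_\eps)}=(1-nc\eps)^{-d/n}\,(w^n*\nu_{\eps_n})(y)^{1/n}.
\]
In both cases $(1-nc\eps)^{-d/n}=(1+o(1))e^{cd\eps}$, which tends to infinity. Hence \eqref{err} becomes
\[
w^p*\nu_{\eps_p}\leq(\kappa^p+o(1))\,(w^s*\nu_{\eps_s})^{p/s}+o(1)\,w^p .
\]
Integrate against $\nu_{1-\eps_p}$ and use Jensen's inequality:
\[
\|w\|^p_{L^p(\nu)}\leq(\kappa^p+o(1))\|w\|^p_{L^s(\nu_{1+\eps_s-\eps_p})}+o(1)\|w\|^p_{L^p(\nu_{1-\eps_p})}.
\]
For fixed $n$ and $\tau=1+O(\eps)$,
\[
\int\Big(\frac{d\nu_\tau}{d\nu}\Big)^nd\nu=\tau^{-nd}\big(1+n(\tau^{-1}-1)\big)^{-d}=e^{O(d\eps^2)}\to1 .
\]
Since $p,s<r$, H\"older's inequality bounds both norms on the right by $(1+o(1))\|w\|_{L^r(\nu)}$. Thus $\limsup\kappa_d\leq\kappa$. Let $\kappa\downarrow\mu_p/\mu_s$ and $s\uparrow r$.
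\end{proof}

\subsection{A gain in Young's inequality}
For $0<b<A$, $1/k=1/b-1/A$ and arbitrary $y,y'$, we have
\begin{equation}\label{split}
g_k(y-y')\,T_yg_A=T_{y'}g_b\cdot T_{y''}g_{A-b},\qquad y''=\frac{Ay-by'}{A-b}.
\end{equation}
Optimizing over $y'$ will produce the Hopf--Lax operator
\[
H_kB(y)=\inf_{y'}\frac{B(y')}{g_k(y-y')} .
\]
Its sharp norm bound is known \cite{BGL,Gentil}; we recall the short proof.

\begin{lemma}\label{HL}
Let $0<\ell<k$, $\lambda=1-\ell/k$ and $0<s<\infty$. Then $H_kg_\ell=g_{\ell/\lambda}$, and among continuous $B\geq0$ the quotient $\|H_kB\|_s/\|B\|_{\lambda s}$ is largest at $B=g_\ell$.
\end{lemma}

\begin{proof}
The first claim is a direct computation. By the definition of $H_k$,
\[
B^{\lambda s}(\lambda y+(1-\lambda)v)\geq\big((H_kB)^s(\lambda y)\big)^\lambda\,g_{\lambda s\ell}(v)^{1-\lambda}.
\]
Apply the Pr\'ekopa--Leindler inequality. It is an equality for $B=g_\ell$, since all three functions then equal $g_{\lambda s\ell}$.
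\end{proof}

We first treat the case in which the second function is a Gaussian.

\begin{lemma}\label{onegauss}
Let $p<p_1<q$, $A>0$, $a=\lambda_*A$ and $\Lambda>a$. For $0\neq w\in\cE_\Lambda\cap L^{p_1}$,
\[
\frac{N(w,g_A)}{\|w\|_{p_1}}\leq\kappa_d\,\frac{N(g_a,g_A)}{\|g_a\|_{p_1}},\qquad\kappa_d=\kappa_d\Big(p,p_1,\frac{\Lambda-a}{p(a+A)}\Big).
\]
\end{lemma}

\begin{proof}
Up to a constant factor, $N(w,g_A)$ is the $L^q_y$ norm of $\|wT_yg_A\|_p$. Put $b=pA/q$. The definition of $\lambda_*$ gives $p_1(a+b)=p(a+A)=:D$.

Let $q<\infty$. With the notation of \eqref{split}, set $\tilde w=w\,T_{y'}g_b/T_{y''}g_{a+b}$. Then
\[
g_k(y-y')\,wT_yg_A=\tilde w\,T_{y''}g_{D/p},\qquad wT_{y'}g_b=\tilde w\,T_{y''}g_{D/p_1}.
\]
Moreover $\tilde w(y''+z/\sqrt D)$ has the form $|F(z)|g_c(z)$ with $c=(\Lambda-a)/D$. Use the definition of $\kappa_d$, and take the infimum over $y'$:
\begin{equation}\label{harnack}
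\|wT_yg_A\|_p\leq\kappa_d\,D^{d/p_1-d/p}H_kB(y),\qquad B(y')=\|wT_{y'}g_b\|_{p_1}.
\end{equation}
If $w$ is replaced by $g_a$, the left side is $D^{-d/p}g_{aA/(a+A)}(y)$, and $B=D^{-d/p_1}g_\ell$ with $\ell=ab/(a+b)$. Here $\lambda=1-\ell/k=p_1/q$ and $\ell/\lambda=aA/(a+A)$. So for $g_a$, \eqref{harnack} is an equality once $\kappa_d$ is omitted. The claim follows from Lemma \ref{HL} with $s=q$, together with $\|B\|_{p_1}=\|g_b\|_{p_1}\|w\|_{p_1}$.

If $q=\infty$, then $b=0$. The same argument with $\tilde w=w/T_yg_a$ gives $\|wT_yg_A\|_p\leq\kappa_dD^{d/p_1-d/p}\|w\|_{p_1}$. For $g_a$ and $y=0$ this is an equality without $\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Theorem \ref{T1} gives $C_d\geq(\mu_p/\mu_{p_1})K^d$, so we need an upper bound. Assume first that $p_1<q$. Put
\[
a_1=\frac{\lambda_*}2,\qquad a_2=\frac12,\qquad\phi_i=g_{a_i},\qquad\frac1r=\frac1p+\frac1q-\frac1{p_1}.
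\]
Then $R(\phi_1,\phi_2)=S^{d/2}$ and $p_2<r<\infty$. Lemma \ref{young} reads
\begin{equation}\label{Y}
N(v_1,v_2)\leq Y\|v_1\|_{p_1}\|v_2\|_r,
\end{equation}
where $Y$ is such that equality holds for translates of $g_{ta_1},g_{ta_2}$, for any $t>0$.

We write $X\preceq_\kappa X'$ if there is a constant $C$, depending only on $d$ and the parameters, such that $X\leq\kappa CX'$ for all $u_i\in\cE_{1/2}$, while $X=CX'$ when $u_i$ is replaced by $\phi_i$. We omit $\kappa$ when it equals $1$. A chain of such relations leading to $N(u_1,u_2)\preceq_\kappa\|u_1\|_{p_1}\|u_2\|_{p_2}$ proves that $C_d\leq\kappa K^d$.

Fix $\eta\in(0,1)$ and set
\[
\lambda=\frac{p_2}r,\qquad L=\frac{1-\eta}{\eta(1-\lambda)},\qquad A=\frac{1+L}2,\qquad b=\frac{\eta\lambda L}2 .
\]
Then $1/2+b=\eta A$ and $L/2-b=(1-\eta)A$.

\textbf{Step 1.} We localize by a version of Ball's doubling argument (see \cite{BCCT}). Let $w_i=u_i\,T_{y_i}g_{La_i}$, with $y_2=y$ and $y_1=y+\zeta'$. Integrating first in $y$, we see that the $L^q_{\zeta',\zeta}L^p_{y,z}$ norm of $w_1(z+\zeta)w_2(z)$ is a constant times $N(u_1,u_2)$. Minkowski's inequality in $\zeta$ and $y$ gives
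\begin{equation}\label{ball}
N(u_1,u_2)\preceq\|N(w_1,w_2)\|_{L^q_{\zeta'}L^p_y}.
\end{equation}
To check equality for $u_i=\phi_i$, note that in this case
\begin{equation}\label{ref}
w_i=g_{a_iL/(1+L)}(y_i)\;T_{Ly_i/(1+L)}\,g_{(1+L)a_i}.
\end{equation}
Thus, for fixed $\zeta'$, $\|w_1(\cdot+\zeta)w_2\|_p$ is a function of $y$ times a function of $\zeta$.

\textbf{Step 2.} Let $1/k=1/b-2/L$ and $v=u_2T_{y'}g_b$. By \eqref{split}, with $L/2$ in place of $A$,
\[
g_k(y_2-y')\,w_2=v\,(T_{y''}g_A)^{1-\eta}.
\]
H\"older's inequality gives
\[
g_k(y_2-y')N(w_1,w_2)\leq N(w_1,v^{1/\eta})^\eta\,N(w_1,g_A)^{1-\eta}.
\]
We estimate the first factor by \eqref{Y}. For the second, $w_1\in\cE_\Lambda$ with $\Lambda=1/2+La_1$, and $\Lambda-\lambda_*A=(1-\lambda_*)/2>0$. Lemma \ref{onegauss} gives $N(w_1,g_A)\leq\kappa_dY\|w_1\|_{p_1}\|g_A\|_r$, where
\[
\kappa_d=\kappa_d(p,p_1,c),\qquad c=\frac{1-\lambda_*}{p(1+L)(1+\lambda_*)} .
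\]
Put $B_1(y_1)=\|w_1\|_{p_1}$ and $B_2(y')=\|u_2T_{y'}g_b\|_{r/\eta}$. Taking the infimum over $y'$, we get
\begin{equation}\label{local}
N(w_1,w_2)\leq\kappa_d^{1-\eta}\,Y\|g_A\|_r^{1-\eta}\,B_1(y_1)\,H_kB_2(y_2).
\end{equation}
For $u_i=\phi_i$ we have $B_2=\|g_A\|_r^\eta\,g_\ell$ with $1/\ell=2+1/b$. One checks that
\[
1-\ell/k=\lambda,\qquad\ell/\lambda=a_2L/(1+L).
\]
By \eqref{ref}, it follows that $\|g_A\|_r^{1-\eta}H_kB_2(y_2)=\|w_2\|_r$ in this case, so \eqref{local} is an equality without the factor $\kappa_d^{1-\eta}$. Together with \eqref{ball}, this shows that
\[
N(u_1,u_2)\preceq_{\kappa_d^{1-\eta}}N(B_1,H_kB_2).
\]

\textbf{Step 3.} For $u_i=\phi_i$, the functions $B_1$ and $H_kB_2$ are multiples of $g_{ta_1}$ and $g_{ta_2}$ with $t=L/(1+L)$. By \eqref{Y}, and by Lemma \ref{HL} with $s=r$ and $\lambda s=p_2$,
\[
N(B_1,H_kB_2)\preceq\|B_1\|_{p_1}\|H_kB_2\|_r\preceq\|u_1\|_{p_1}\|B_2\|_{p_2}.
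\]
The function $u_2T_{y'}g_b$ belongs to $\cE_{\eta A}$, and for $u_2=\phi_2$ it is a multiple of a translate of $g_{\eta A}$. Since $r/\eta>p_2$, Lemma \ref{geo}(c), rescaled, gives $B_2(y')\preceq\|u_2T_{y'}g_b\|_{p_2}$. Hence $\|B_2\|_{p_2}\preceq\|u_2\|_{p_2}$. We have proved
\begin{equation}\label{final}
C_d\leq\kappa_d(p,p_1,c)^{1-\eta}K^d,
\end{equation}
with $c$ independent of $d$. Apply Lemma \ref{gain} and then let $\eta\to0$.

\textbf{Step 4.} Finally let $p_1=q$, so that $p_2<p$. Fix $\eta$ and $s\in(p,q)$. Apply \eqref{final} with $\tilde p_1\uparrow q$ in place of $p_1$. The corresponding values of $S$ do not exceed the present one, and those of $c$ stay in a compact interval $I\subset(0,\infty)$. If $u_1$ has Gaussian decay, then $[u_1]_{\tilde p_1}\to[u_1]_q$, and so
\[
R(u_1,u_2)\leq\sup_{c\in I}\kappa_d(p,s,c)^{1-\eta}\,S^{d/2}.
\]
For general $u_1$, apply this to $u_1(tz)g_{(1-t^2)/2}(z)\in\cE_{1/2}$ and let $t\uparrow1$, using Fatou's lemma. By Lemma \ref{gain}, $\limsup C_d/K^d\leq(\mu_p/\mu_s)^{1-\eta}$. Let $s\uparrow q$ and $\eta\to0$.
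\end{proof}

\section{Further applications: the ambiguity function and Weyl operators}

Consider the ambiguity function
\[
\mathcal A(f_1,f_2)(x,\xi)=\int_{\R^d} f_1(t+\tfrac x2)\overline{f_2(t-\tfrac x2)}e^{-2\pi it\xi}\,dt .
\]
Endow the Wiener amalgam space $W(\mathcal FL^p,L^q)(\R^{2d})$ with the norm $\|V_gF(z,\zeta)\|_{L^q_zL^p_\zeta}$, where $g=\mathcal A(\f,\f)=g_{1/2}$.

\begin{corollary}
Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} hold, with the same constants and extremals, for $\|\mathcal A(f_1,f_2)\|_{W(\mathcal FL^p,L^q)}$ in place of $\|W(f_1,f_2)\|_{M^{p,q}}$.
\end{corollary}

\begin{proof}
Up to a rotation of $\R^{2d}$, $W(f_1,f_2)$ is the Fourier transform of $\mathcal A(f_1,f_2)$ \cite[Lemma 4.3.4]{Gro}, and the same holds for the two windows. Since $|V_gF(z,\zeta)|=|V_{\hat g}\hat F(\zeta,-z)|$, the two norms coincide.
\end{proof}

The Weyl operator with symbol $a$ is defined by $\langle L_af_2,f_1\rangle=\langle a,W(f_1,f_2)\rangle$. Since $\|\Phi\|_2=1$, this equals $\langle V_\Phi a,V_\Phi W(f_1,f_2)\rangle$. For exponents in $[1,\infty]$ satisfying \eqref{adm} and Schwartz functions $f_1,f_2$, H\"older's inequality and Theorem \ref{T1} give
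\[
|\langle L_af_2,f_1\rangle|\leq K^d\|a\|_{M^{p',q'}}\|f_1\|_{M^{p_1,q_1}}\|f_2\|_{M^{p_2,q_2}} .
\]
This makes the unweighted operator bounds of \cite{CN} explicit in the dimension. We do not claim that this last constant is optimal.

\end{document}
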